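\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Global well-posedness of the MHD equations]
{Global well-posedness of the MHD equations via an interaction estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Wei and Zhang on the global well-posedness of the incompressible MHD equations near a constant magnetic field in $\R^k\times\T^{d-k}$, $d\ge2$, $k\ge1$, uniformly in the viscosity. Their comparison principle and comparison function are replaced by one linear estimate for two waves moving in opposite directions on the line.
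\end{abstract}

\maketitle

\section{Introduction}

We study an incompressible conducting fluid whose viscosity and resistivity have a common value $\mu\ge0$. Its velocity $v$ and magnetic field $b$ obey the MHD equations
\begin{equation}\label{eq:MHD}
\left\{
\begin{array}{l}
\pa_tv-\mu\Delta v+v\cdot\nabla v+\nabla p=b\cdot\nabla b,\\
\pa_tb-\mu\Delta b+v\cdot\nabla b=b\cdot\nabla v,\\
\dv v=\dv b=0.
\end{array}\right.
\end{equation}
The domain is $\Om=\R^k\times\T^{d-k}$ with $d\ge2$ and $1\le k\le d$. We write $\Om=\R\times\Om'$ and $X=(x,y)$, and regard functions on $\Om$ as partially periodic functions on $\R^d$. Near the equilibrium $v=0$, $b=B_0=(1,0,\dots,0)$, the natural unknowns are the Els\"asser fluctuations $z_\pm=v\pm(b-B_0)$. With $L_\pm=\pa_t\mp\pa_x-\mu\Delta$, they satisfy
\begin{equation}\label{eq:z}
L_\pm z_\pm+z_\mp\cdot\nabla z_\pm+\nabla p=0,\qquad \dv z_\pm=0,
\end{equation}
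where $\nabla p=\nabla(-\Delta)^{-1}\pa_i\pa_j(z_+^iz_-^j)$.

Every nonlinear term in \eqref{eq:z} couples two waves that travel in opposite directions. Bardos, Sulem and Sulem \cite{BSS} used this structure to construct global solutions in $\R^d$ when $\mu=0$. Results uniform in $\mu$ were obtained by He, Xu and Yu \cite{HXY} in $\R^3$ and by Cai and Lei \cite{CL} in $\R^2$ and $\R^3$, with weighted energies. Wei and Zhang \cite{WZ1} treated slabs and unequal dissipation coefficients in weighted H\"older spaces. In \cite{WZ} they then covered all the domains $\Om$ above, under an unweighted condition that asks only for integrability along $B_0$. The purpose of this note is to give a simpler proof of that theorem.

Fix an integer $N>\frac d2+1$ and a smooth function $\theta\ge0$ with $\theta=1$ on $[0,1]$, $\theta=0$ on $[2,\infty)$ and $|\theta'|^2\le C\theta$. As in \cite{WZ}, set
\begin{align*}
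\rho_\pm(t,X)^2&=\sum_{|\alpha|\le N}\int_{\R^d}|\pa^\alpha z_\pm(t,X+Y)|^2\,\theta(|Y|)\,dY,\\
J_\pm(0)&=\int_\R\sup_y\rho_\pm(0,x,y)\,dx.
\end{align*}
We use the norm $\|f\|_{H^N}^2=\sum_{|\alpha|\le N}\|\pa^\alpha f\|_{L^2}^2$, so that
\begin{equation}\label{eq:norm}
\|\rho_\pm(t)\|_{L^2(\Om)}^2=c_\theta\|z_\pm(t)\|_{H^N(\Om)}^2,\qquad c_\theta=\int_{\R^d}\theta(|Y|)\,dY.
\end{equation}

\begin{theorem}[Wei--Zhang \cite{WZ}]\label{thm:main}
There is $\epsilon_1>0$, depending only on $d$, $N$ and $\theta$, with the following property. Let $\mu\ge0$, and let $z_\pm(0)\in H^N(\Om)$ be divergence free with $J_\pm(0)\le\epsilon_1$. Then \eqref{eq:z} has a unique global solution $z_\pm\in C([0,\infty);H^N(\Om))$, and for each of the two signs
\begin{equation}\label{eq:main}
\|z_\pm(t)\|_{H^N(\Om)}\le\sqrt2\,\|z_\pm(0)\|_{H^N(\Om)}\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}

A few comments on the proof and its sources are in order.

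\begin{itemize}
\item[1.] The proof in \cite{WZ} bounds $\rho_\pm$ pointwise by a supersolution of a nonlocal nonlinear system. This takes a comparison principle, convolution inequalities for the kernel $(1+|X|^{d+1})^{-1}$, and a comparison function assembled from five auxiliary solutions for each sign. We use none of these. Instead we estimate the single number
\[
I=\iint\big(\sup_y\rho_+\big)\big(\sup_y\rho_-\big)\,dx\,dt.
\]
Lemma \ref{lem:int} gives $I\le\frac12(\epsilon_1+CI)^2$, and a second application of it gives \eqref{eq:main}.

\item[2.] The idea of a local energy inequality for $\rho_\pm$, with the pressure split into a near and a far part, is taken from \cite{WZ}. We need only a weaker inequality, in which the kernel is an unspecified finite measure. Its proof below requires neither interior elliptic estimates nor pointwise bounds on the kernel.

\item[3.] Lemma \ref{lem:int} is not new. It is the constant coefficient case of the transversal interaction estimate of Bianchini and Bressan \cite[Section 7]{BB}, a viscous form of Glimm's estimate \cite{G}. We include a direct proof. Related space-time estimates were recently used for MHD by Jiang, Ren and Zhou \cite{JRZ}, with constants depending on the dissipation, and by Wu, Yan, Zhu and Zhu \cite{WYZZ} for horizontal dissipation in $\R^2$. Our contribution is the observation that this linear estimate, applied to $\sup_y\rho_\pm$ and to $\int\rho_\pm^2\,dy$, yields all of Theorem \ref{thm:main}. The decay rates in \cite[Section 5]{WZ} are not part of that theorem, and we do not discuss them.
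\end{itemize}

Constants denoted by $C$ never depend on $t$ or $\mu$. Convolutions are taken over $\R^d$, and $B(X,r)$ is a ball in $\R^d$. A solution is called \emph{smooth} on $[0,T]$ if it belongs to $C^\infty([0,T];H^m(\Om))$ for every $m$. The semigroups associated with $L_\pm$ are
\[
S_\pm(t)f(x,y)=(e^{\mu t\Delta}f)(x\pm t,y).
\]
They preserve positivity, and we keep the same symbols for their action on functions of $x$ alone.

\section{Local energy inequality}

\begin{lemma}\label{lem:loc}
There is a finite positive measure $\kappa$ on $\R^d$, depending only on $d$, $N$ and $\theta$, such that every smooth solution of \eqref{eq:z} satisfies, with $F=\kappa*(\rho_+\rho_-)$,
\begin{align}
\rho_\pm(t)&\le S_\pm(t)\rho_\pm(0)+\int_0^tS_\pm(t-s)F(s)\,ds,\label{eq:loc1}\\
\rho_\pm^2(t)&\le S_\pm(t)\rho_\pm^2(0)+\int_0^tS_\pm(t-s)(2\rho_\pm F)(s)\,ds.\label{eq:loc2}
\end{align}
\end{lemma}

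\begin{proof}
The two signs are symmetric, so we treat $\rho_+$.

{\bf Step 1.} Products and pressure.

Let $Q=\sum|\pa^\beta z_+||\pa^\gamma z_-|$, where the sum is over $|\beta|,|\gamma|\le N$ with $|\beta|+|\gamma|\le N+1$. Since $N-1>\frac d2$, on a unit ball $H^{N-j}$ embeds in $L^\infty$ for $j\le1$, and in $L^{2(N-1)/(j-1)}$ for $2\le j\le N$. H\"older's inequality therefore gives $\|Q\|_{L^2(B(X,1))}\le C(\rho_+\rho_-)(X)$. Cover $B(0,2)$ by finitely many balls $B(-a_l,1)$. Then
\begin{equation}\label{eq:Q}
\|Q\|_{L^2(B(X,2))}\le C\sum_l(\rho_+\rho_-)(X-a_l).
\end{equation}

Let $G_\sigma$ be the heat kernel of $\R^d$. We have $\pa_i\pa_j(z_+^iz_-^j)=\pa_jz_+^i\pa_iz_-^j$, and $|\xi|^{-2}=\int_0^\infty e^{-\sigma|\xi|^2}d\sigma$ for $\xi\ne0$. The frequency $\xi=0$ is a null set because $k\ge1$. Hence
\[
\nabla p=\int_0^1\nabla G_\sigma*(\pa_jz_+^i\pa_iz_-^j)\,d\sigma+\int_1^\infty\nabla\pa_i\pa_jG_\sigma*(z_+^iz_-^j)\,d\sigma.
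\]
Differentiating the products, we find
\begin{equation}\label{eq:p}
|\pa^\alpha\nabla p|\le CK*Q\quad\text{for }|\alpha|\le N-1,
\end{equation}
where $K=\int_0^1|\nabla G_\sigma|\,d\sigma+\int_1^\infty|\nabla^3G_\sigma|\,d\sigma$. Since $\|\nabla^jG_\sigma\|_{L^1}=C_j\sigma^{-j/2}$, we have $K\in L^1(\R^d)$.

{\bf Step 2.} The source term.

Fix $t$ and $X$, and put $\Theta(Y)=\theta(|Y-X|)$, so that $\Theta+|\nabla\Theta|\le C\sqrt\Theta$. For $|\alpha|\le N$,
\[
-\pa^\alpha L_+z_+=[\pa^\alpha,z_-\cdot\nabla]z_++z_-\cdot\nabla\pa^\alpha z_++\nabla\pa^\alpha p.
\]
The commutator is bounded pointwise by $CQ$. We test the other two terms against $\Theta\,\pa^\alpha z_+$ and use $\dv z_\pm=0$:
\begin{align*}
\int\Theta\,\pa^\alpha z_+\cdot(z_-\cdot\nabla\pa^\alpha z_+)&=-\frac12\int(z_-\cdot\nabla\Theta)|\pa^\alpha z_+|^2,\\
\int\Theta\,\pa^\alpha z_+\cdot\nabla\pa^\alpha p&=-\int(\pa^\alpha z_+\cdot\nabla\Theta)\,\pa^\alpha p.
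\end{align*}
In the first line, $|z_-||\pa^\alpha z_+|\le Q$. In the second, we apply \eqref{eq:p} to the left side if $\alpha=0$, and to the right side if $\alpha\ne0$. Thus
\begin{equation}\label{eq:source}
\begin{split}
\sum_{|\alpha|\le N}\int\Theta\,\pa^\alpha z_+\cdot\pa^\alpha L_+z_+
&\le C\sum_{|\alpha|\le N}\int\sqrt\Theta\,|\pa^\alpha z_+|\,(Q+K*Q)\\
&\le C\rho_+(X)\,\|Q+K*Q\|_{L^2(B(X,2))}\le(\rho_+F)(X).
\end{split}
\end{equation}
The last step follows from Minkowski's inequality and \eqref{eq:Q}, on choosing $\kappa=C(\delta_0+K)*\sum_l\delta_{a_l}$.

{\bf Step 3.} Convexity.

Regard $w(t,X)=(\pa^\alpha z_+(t,X+\cdot))_{|\alpha|\le N}$ as a function of $(t,X)$ with values in the Hilbert space $L^2(\theta(|Y|)dY)$. It is smooth with bounded derivatives, $\|w\|=\rho_+$, and \eqref{eq:source} says that $\langle w,L_+w\rangle\le\rho_+F$. For a smooth convex function $\Phi$ on this space, the chain rule gives, as in Kato's inequality,
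\[
L_+\Phi(w)=\Phi'(w)L_+w-\mu\sum_i\Phi''(w)(\pa_iw,\pa_iw)\le\Phi'(w)L_+w.
\]
The choices $\Phi(w)=(\|w\|^2+\eta)^{1/2}$, with $\eta>0$, and $\Phi(w)=\|w\|^2$ yield
\[
L_+(\rho_+^2+\eta)^{1/2}\le F,\qquad L_+\rho_+^2\le2\rho_+F.
\]
Apply Duhamel's formula to these two functions, which are smooth with bounded derivatives, and let $\eta\to0$.
\end{proof}

\section{Interaction estimate}

We call a function $f\ge0$ on $[0,T]\times\R$ a \emph{$\pm$wave of size $A$} if there is $g\ge0$ such that
\begin{gather*}
f(t)\le S_\pm(t)f(0)+\int_0^tS_\pm(t-s)g(s)\,ds\quad\text{for }0\le t\le T,\\
\|f(0)\|_{L^1(\R)}+\|g\|_{L^1((0,T)\times\R)}\le A.
\end{gather*}
Since $S_\pm(t)$ preserves integrals, such a function satisfies $\|f(t)\|_{L^1(\R)}\le A$.

\begin{lemma}\label{lem:int}
Let $f_+$ be a $+$wave of size $A_+$ and $f_-$ a $-$wave of size $A_-$. Then for every $a\in\R$,
\[
\int_0^T\!\!\int_\R f_+(t,x)f_-(t,x-a)\,dx\,dt\le\frac12A_+A_-.
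\]
\end{lemma}

\begin{proof}
A translate of a wave is a wave of the same size, so we may take $a=0$. For $\psi\ge0$ on $\R$, we have the pointwise bound
\begin{equation}\label{eq:green}
\int_0^\infty S_-(\tau)\psi\,d\tau\le\|\psi\|_{L^1(\R)}.
\end{equation}
This is evident if $\mu=0$. If $\mu>0$, the operator on the left has the convolution kernel
\[
\int_0^\infty\frac{e^{-(x-\tau)^2/4\mu\tau}}{\sqrt{4\pi\mu\tau}}\,d\tau
=e^{x/2\mu}\int_0^\infty e^{-\tau/4\mu}\,\frac{e^{-x^2/4\mu\tau}}{\sqrt{4\pi\mu\tau}}\,d\tau
=e^{(x-|x|)/2\mu}\le1,
\]
because the second integral is the Green function $e^{-|x|/2\mu}$ of $-\mu\pa_x^2+\frac1{4\mu}$.

The adjoint of $S_+(t)$ is $S_-(t)$. So for $\phi,\psi\ge0$ and $s,s'\ge0$, \eqref{eq:green} gives
\begin{align*}
&\int_{\max(s,s')}^\infty\int_\R S_+(t-s)\phi\cdot S_-(t-s')\psi\,dx\,dt\\
&\qquad=\int_\R\phi\int_{\max(s,s')}^\infty S_-(2t-s-s')\psi\,dt\,dx\le\frac12\|\phi\|_{L^1}\|\psi\|_{L^1}.
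\end{align*}
Now multiply the upper bounds for $f_+$ and $f_-$, and apply this inequality to each of the four resulting terms. The initial values count as sources placed at $s=0$ or $s'=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Like \cite{WZ}, we start from the classical local theory. Divergence free data in $H^N(\Om)$ give a unique maximal solution $z=(z_+,z_-)\in C([0,T^*);H^N(\Om))$. If $T^*<\infty$, then $\|z(t)\|_{H^N}$ is unbounded. If the data lie in every $H^m(\Om)$, the solution is smooth on $[0,T]$ for all $T<T^*$. These facts come from the usual energy method, based on $\frac d{dt}\|z\|_{H^m}^2\le C_m\|\nabla z\|_{L^\infty}\|z\|_{H^m}^2$, which works in the same way on all the domains $\Om$. See \cite[Chapter 3]{MB} for the method and \cite{S,ST} for the MHD equations.

Let $M=\kappa(\R^d)$ and $\epsilon_1=\frac1{4M}$. In Steps 1 and 2 the solution is smooth on $[0,T]$, and $J_\pm(0)\le\epsilon_1$. We put
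\[
u_\pm(t,x)=\sup_y\rho_\pm(t,x,y),\qquad e_\pm(t,x)=\int_{\Om'}\rho_\pm^2(t,x,y)\,dy.
\]

{\bf Step 1.} The functions $u_\pm$ are $\pm$waves of size $2\epsilon_1$.

Let $I(\tau)=\int_0^\tau\!\int_\R u_+u_-\,dx\,dt$. Since $u_\pm(t,x)\le C\|z_\pm(t)\|_{H^N((x-2,x+2)\times\Om')}$, the functions $u_\pm(t)$ are bounded in $L^2(\R)$ for $t\in[0,T]$. So $I$ is finite and continuous. Take the supremum over $y$ in \eqref{eq:loc1}, using
\[
F(t,x,y)\le\int_{\R^d}(u_+u_-)(t,x-h_1)\,d\kappa(h).
\]
It follows that on $[0,\tau]$ the functions $u_\pm$ are $\pm$waves of size $\epsilon_1+MI(\tau)$. By Lemma \ref{lem:int},
\[
I(\tau)\le\frac12\big(\epsilon_1+MI(\tau)\big)^2.
\]
This rules out $MI(\tau)=\epsilon_1$, which would give $\epsilon_1\le2M\epsilon_1^2=\epsilon_1/2$. As $I(0)=0$, continuity gives $MI(T)<\epsilon_1$, and the claim follows.

{\bf Step 2.} The $H^N$ bound.

Let $E=\int_0^T\!\int_\Om2\rho_+F\,dX\,dt$. It is finite, because $\rho_+(t)$ is bounded in $L^2(\Om)$ and $\rho_-$ is bounded. Integrating \eqref{eq:loc2} over $\Om'$ shows that $e_+$ is a $+$wave of size $A=\|e_+(0)\|_{L^1}+E$. Moreover,
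\[
2(\rho_+F)(t,X)\le\int_{\R^d}\big(\rho_+^2(t,X)+\rho_+^2(t,X-h)\big)\,u_-(t,x-h_1)\,d\kappa(h).
\]
We integrate this over $(0,T)\times\Om$ and apply Lemma \ref{lem:int} to $e_+$ and $u_-$:
\begin{align*}
E&\le\int_{\R^d}\int_0^T\!\!\int_\R e_+(t,x)\big(u_-(t,x-h_1)+u_-(t,x)\big)\,dx\,dt\,d\kappa(h)\\
&\le2M\epsilon_1A=\frac A2.
\end{align*}
Hence $\|e_+(t)\|_{L^1}\le A\le2\|e_+(0)\|_{L^1}$. By \eqref{eq:norm}, this is \eqref{eq:main} for $z_+$ on $[0,T]$. Exchanging the signs gives \eqref{eq:main} for $z_-$. By the local theory, the theorem now holds for data lying in every $H^m(\Om)$.

{\bf Step 3.} General data.

Let $z$ be the maximal solution with the given data. Let $z^n$ be the solution with data $\chi_n*z(0)$, where $\chi_n\ge0$ is a standard mollifier. By Minkowski's inequality, mollification increases neither $J_\pm(0)$ nor $\|z_\pm(0)\|_{H^N}$. So $z^n$ is global, and $\|z^n_\pm(t)\|_{H^N}\le\sqrt2\,\|z_\pm(0)\|_{H^N}$. The difference $\zeta=z^n-z$ solves
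\[
L_\pm\zeta_\pm+z^n_\mp\cdot\nabla\zeta_\pm+\zeta_\mp\cdot\nabla z_\pm+\nabla(p^n-p)=0,
\]
whence $\frac d{dt}\|\zeta\|_{L^2}^2\le C\|\nabla z\|_{L^\infty}\|\zeta\|_{L^2}^2$. By Gronwall's inequality, $z^n(t)\to z(t)$ in $L^2(\Om)$ for each $t<T^*$. Weak lower semicontinuity of the $H^N$ norm then gives \eqref{eq:main} on $[0,T^*)$. Therefore $T^*=\infty$. \qed

\end{document}
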